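\documentclass[prd,aps,a4paper,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathsf F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The radial action and the exact renormalized angular momentum:\\
Resummation beyond all PM orders, from Schwarzschild to Kerr-Newman}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bini and Di Russo have resummed the radial action of a massive particle in the
Schwarzschild spacetime at each order of a large-momentum expansion. They have
also matched three terms of its $\pi$-part with the eikonal limit of the quantum
Seiberg-Witten $a$-cycle, i.e., of the renormalized angular momentum $\nu$.
We remove both expansions. The remaining sum is performed in closed form, and
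the $a$ and $a_D$ cycles are resummed at any velocity and inclination in the
Kerr-Newman spacetime. For a massive charged scalar field we derive a formula
for $\cos2\pi\nu$, exact in $G$ and $\hbar$, in terms of two reflection amplitudes.

This formula yields the eikonal limit of the exact $\nu$, with error bounds, and
the limit extends to the Teukolsky equation with any integer spin. In the
Schwarzschild case it is the $\pi$-part of the radial action for every scattering
orbit, although the post-Minkowskian series of $\nu$ diverges in this regime.
In the Kerr case the identification fails on an open set of prograde scattering
orbits, which we determine. There $\nu$ has an imaginary part of order $\ell$,
fixed by the $a_D$-cycle. Such orbits exist at every energy when
$a/M>(\sqrt5-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Black hole geodesics were integrated by elliptic functions almost a century ago
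\cite{Hagihara}, and the corresponding wave equations were separated half a
century ago \cite{Teukolsky}, but the relation between the two problems is still
being worked out. On the particle side the central quantity is the radial action,
which generates the scattering angle. On the wave side it is the renormalized
angular momentum $\nu$ of Mano, Suzuki and Takasugi \cite{MST}, which is the
monodromy exponent of the radial equation \cite{Castro,Nasipak}. In the
Seiberg-Witten (SW) description of that equation, $\hbar(\nu+\frac12)$ is the
quantum $a$-cycle \cite{Bautista}.

For null geodesics the post-Minkowskian (PM) series of the radial action can be
resummed into hypergeometric functions \cite{Parnachev,Ivanov,BDG}. Its terms
proportional to $\pi$, the ``$\pi$-part,'' reproduce the eikonal limit of the PM
series of $\nu$ \cite{Ivanov,BDG}, and Ref.~\cite{BDG} carries the resummation to
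fourth order in the Kerr spin. Bini and Di Russo \cite{BD} have treated massive
particles in the Schwarzschild spacetime (see also Ref.~\cite{BDF} for five
dimensions). They write the radial action as an infinite series in
$1/p_\infty^2$ with hypergeometric coefficients, where $p_\infty$ is the
asymptotic momentum per unit mass. They check the link with the $a$-cycle on the
first three PM corrections, and leave open the resummation of the dual cycle $a_D$.

In these works the eikonal limit of $\nu$ is taken term by term, which does not
determine the behavior of $\nu$ itself. Recent high-order computations at low
multipoles show that its series stops converging at a branch point on the real
frequency axis \cite{PMZ,BJM}. We will see that at any fixed impact parameter the
series diverges once $\ell$ is large enough.

Here we work with the exact $\nu$. The results are the following.
\begin{enumerate}
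\item The series in $1/p_\infty^2$ of Ref.~\cite{BD} is summed,
Eq.~\eqref{angle}. Both classical cycles, denoted $\A$ and $\A_D$, are resummed
exactly in the velocity, spin, charge and inclination, Eq.~\eqref{cycles}.

\item For a massive charged scalar field in the Kerr-Newman spacetime,
$\cos2\pi\nu$ is an elementary function of the reflection amplitudes of the
exterior region and of the region beyond the inner horizon, Eq.~\eqref{exact}.
No expansion is involved.

\item The main result is the eikonal limit, Eqs.~\eqref{main}--\eqref{cases}.
It is governed by an explicit classical quantity $\Sigma$, built from $\A_D$.
The quantum cycle tends to $\A$ where $\Sigma<0$, and to $i\Sigma$ where
$\Sigma>0$. This holds also for electromagnetic and gravitational waves in the
Kerr spacetime.

\item All Schwarzschild scattering orbits have $\Sigma<0$, which proves the
relation found in Ref.~\cite{BD} for the exact $\nu$. In the Kerr spacetime there
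are scattering orbits with $\Sigma>0$, for which the relation is false.
This does not contradict the order-by-order results of Refs.~\cite{Ivanov,BDG}.
\end{enumerate}

Several ingredients are borrowed. Item 1 is an application of classical elliptic
function theory, and elliptic or Lauricella representations of the same
quantities are known \cite{BD,Gonzo,Bilal}. Adding the actions on the two sides
of $r=\infty$ is the idea behind the boundary-to-bound map \cite{Kalin}.
Scattering data were related to monodromies in Ref.~\cite{Castro}, and
Ref.~\cite{Ivanov} obtained $\nu$ from phase shifts in effective field theory.
Algebraically, Eq.~\eqref{exact} is a parametrization of the confluent Heun
monodromy, of the kind used for the fifth Painlev\'e equation \cite{LNR}.
Exponentially small corrections to WKB periods are familiar from the Mathieu and
spheroidal equations \cite{KPT,Meynig}. To our knowledge, it had not been shown
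that such a term dominates $\nu$ for orbits which still scatter.

\section{Massive particles in the Kerr-Newman spacetime}

\subsection{The radial action and the two cycles}

Let the black hole have mass $M$, spin parameter $a$ and charge $Q$, with
$a^2+Q^2<M^2$ and $G=c=1$. A particle with mass $\mu\ge0$, charge $e$, energy
$E>\mu$ and axial angular momentum $L$ has radial momentum $p_r=\sqrt P/\Delta$,
where
\beq
\begin{gathered}
P=K^2-\Delta(\mu^2r^2+\lambda),\qquad K=E(r^2+a^2)-aL-eQr,\\
\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-).
\end{gathered}
\eeq
The separation constant $\lambda$ is the squared angular momentum $J^2$ when
$a=0$, and equals $(L-aE)^2$ for equatorial orbits. We define
\beq
k=\sqrt{E^2-\mu^2},\qquad
\eta=\frac{M(E^2+k^2)-eQE}{k},\qquad
\alpha_\pm=\frac{|K(r_\pm)|}{r_+-r_-},
\eeq
so that $p_r=k+\eta/r+O(r^{-2})$ at large $r$.

The horizons divide the real line into $\R_-=(-\infty,r_-)$, $\R_0=(r_-,r_+)$ and
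$\R_+=(r_+,\infty)$. In the Schwarzschild case $r_-=0$. Let us write
$P=\Delta(U-\lambda)$ with $U=K^2/\Delta-\mu^2r^2$, and put
$\lambda_\pm=\inf_{\R_\pm}U$. We assume throughout that
\beq
\label{adm}
\lambda>\lambda_c\equiv\max(\lambda_+,\lambda_-),
\eeq
and call such parameters \emph{admissible}. Then $P$ is negative somewhere in each
of $\R_\pm$, while $P(r_\pm)\ge0$ and $P(\pm\infty)=+\infty$. Hence $P$ has four
simple real roots,
\beq
r_1<r_2\le r_-<r_+\le r_3<r_4 .
\eeq
The periastron is at $r_4$. We refer to $(r_3,r_4)$ and $(r_1,r_2)$ as the barriers.

The regularized radial actions of the two asymptotic regions are
\beq
\begin{split}
I_+&=\lim_{r\to+\infty}\Big(\int_{r_4}^rp_r\,dr-kr-\eta\ln r\Big),\\
I_-&=\lim_{r\to-\infty}\Big(\int_r^{r_1}p_r\,dr-k|r|+\eta\ln|r|\Big).
\end{split}
\eeq
The physical one is $I_+$. The reflection $r\to-r$ shows that $I_-$ is the same
action with the signs of $M$ and $eQ$ reversed. We set
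\beq
\A=-\frac{I_++I_-}{\pi},\qquad
\A_D=\frac1\pi\int_{r_3}^{r_4}|p_r|\,dr,\qquad
\A_D'=\frac1\pi\int_{r_1}^{r_2}|p_r|\,dr .
\eeq
Thus $-\pi\A/2$ is the part of the radial action which is even under this
reversal, namely the $\pi$-part of Ref.~\cite{BD}. Up to normalization and
residues, $\A$ and $\A_D$ are the two classical SW periods.

It is useful to continue the action to the upper half-plane,
\beq
W(r)=\int_{r_4}^rp_r\,dr=kr+\eta\ln r+I_++O(1/r).
\eeq
Moving leftwards along the real axis, $\arg\sqrt P$ starts at $0$ and grows by
$\pi/2$ at each root. Therefore $p_r$ is imaginary on the barriers and real
elsewhere, and its residues at $r_\pm$ are $\mp\alpha_\pm$. Letting $r\to-\infty$
gives $W(r_1)=-\pi\A+i\pi\eta$, so that
\beq
\label{ReW}
\re W=0\ \text{ on }(r_3,r_4),\qquad \re W=-\pi\A\ \text{ on }(r_1,r_2).
\eeq
Reaching $\R_0$ from $r_4$ or from $r_1$, we find
\beq
\label{ImW}
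\im W\big|_{\R_0}=-\pi(\A_D+\alpha_+)=\pi(\eta-\A_D'-\alpha_-).
\eeq
We will also use
\beq
\label{barrier}
\pi\A_D=\int_{\R_+}\sqrt{\max(\lambda-U,0)/\Delta}\;dr
\eeq
and its analogue for $\A_D'$. These show that $\A_D\to0$ as
$\lambda\downarrow\lambda_+$, and $\A_D'\to0$ as $\lambda\downarrow\lambda_-$.

For geodesics ($eQ=0$) one has
\beq
\label{neutral}
|\alpha_--\alpha_+|\le\frac{K(r_+)-K(r_-)}{r_+-r_-}=2ME\le\eta ,
\eeq
and Eq.~\eqref{ImW} gives $\A_D'\ge\A_D$. Letting $\lambda\downarrow\lambda_c$
then excludes $\lambda_->\lambda_+$. For geodesics, therefore, condition
\eqref{adm} says only that the particle is scattered.

\subsection{Resummation of the cycles}

Differentiation at fixed $E$ and $L$ gives
\beq
\partial_\lambda\A=\frac1{2\pi}\Big(\int_{r_4}^\infty+\int_{-\infty}^{r_1}\Big)
\frac{dr}{\sqrt P},\qquad
\partial_\lambda\A_D=\frac1{2\pi}\int_{r_3}^{r_4}\frac{dr}{\sqrt{-P}} .
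\eeq
Writing $P=\sum_nP_nr^n$, let us introduce the invariants of the quartic,
\beq
\begin{split}
G_2&=12P_4P_0-3P_3P_1+P_2^2,\\
G_3&=72P_4P_2P_0+9P_3P_2P_1-27P_4P_1^2-27P_3^2P_0-2P_2^3,
\end{split}
\eeq
together with
\beq
X=\frac12-\frac{G_3}{4G_2^{3/2}},\qquad
\F(X)={}_2F_1\Big(\frac16,\frac56;1;X\Big).
\eeq
Both $X$ and $G_2^{1/4}|dr|/\sqrt{|P|}$ are unchanged by real M\"obius
transformations of the quartic and by positive rescalings of $P$. We send one root
to infinity, move the local maximum of the resulting cubic to the origin, and
rescale. This turns $P$ into
\beq
\frac{x^2}{27}-u^2+2u^3,\qquad 0<x<1,
\eeq
which has $G_2=1$ and $X=x^2$. It is the cubic of Schwarzschild null geodesics.
The integral of its inverse square root over either interval where it is positive
is $\pi\F(x^2)$, a classical formula which is also the massless result of
Refs.~\cite{Ivanov,BD}. The replacement $P\to-P$ sends $X$ to $1-X$ and gives the
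other period.

It remains to fix the integration constants. By Eq.~\eqref{ReW},
$\A=\frac1{2\pi i}\oint\sqrt{(\lambda-U)/\Delta}\,dr$ on a loop which crosses the
two barriers. For large $\lambda$ the loop can be a fixed circle, so that
$\A=\sqrt\lambda+O(\lambda^{-1/2})$. At $\lambda_c$ one of $\A_D$ and $\A_D'$
vanishes, and Eq.~\eqref{ImW} gives their difference. We obtain
\beq
\label{cycles}
\begin{split}
\A&=\sqrt\lambda-\frac12\int_\lambda^\infty
\Big[G_2^{-1/4}\,\F(X)-\lambda'^{-1/2}\Big]d\lambda',\\
\A_D&=\max(0,\alpha_--\alpha_+-\eta)
+\frac12\int_{\lambda_c}^\lambda G_2^{-1/4}\,\F(1-X)\,d\lambda',
\end{split}
\eeq
with $G_2$ and $X$ evaluated at $\lambda'$. The constant term in $\A_D$ vanishes
for geodesics.

\subsection{The Schwarzschild scattering angle}

For $a=Q=0$ we use the variables of Ref.~\cite{BD}: $u=M/r$, $J=\mu Mj$ and
$k=\mu p_\infty$. Then $G_2=J^4(1-12/j^2)$ and
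\beq
X=\frac12-\frac{1-18(1+3p_\infty^2)/j^2}{2(1-12/j^2)^{3/2}} .
\eeq
Let $u_2<0<u_3<u_1<\frac12$ be the roots of
$y^2=p_\infty^2+2u-j^2u^2(1-2u)$, and let $dz=j\,du/y$. The angles
$\Phi_\pm=-\partial_JI_\pm$ are
\beq
\Phi_+=\int_0^{u_3}dz=\frac{\chi+\pi}2,\qquad \Phi_-=\int_{u_2}^0dz .
\eeq
Their sum $\pi\partial_J\A$ is the real half-period $\int_{u_1}^\infty dz$.

Their difference follows from the addition law on the cubic. The point
$(u,y)=(0,p_\infty)$ lies at a distance $\Phi_\pm$ in $z$ from a half-period. The
tangent there, $y=p_\infty+u/p_\infty$, meets the curve again at
\beq
u_*=\frac12+\frac1{2p_\infty^2j^2},
\eeq
and hence $\int_{u_*}^\infty dz=2\min(\Phi_+,\Phi_-)$. Since $u_*>u_1$, the two
angles never coincide. By continuity from large $j$, the smaller one is $\Phi_-$.
It follows that $\Phi_+-\Phi_-=\int_{u_1}^{u_*}dz$, which is Euler's integral for
the Appell function $F_1$. With $v_n=(u_*-u_1)/(u_1-u_n)$ we arrive at
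\beq
\label{angle}
\frac{\chi+\pi}{2}=\frac{\pi\,\F(X)}{2(1-12/j^2)^{1/4}}
+\sqrt{\frac{v_2}{2(u_1-u_3)}}\;
F_1\Big(\frac12;\frac12,\frac12;\frac32;-v_2,-v_3\Big).
\eeq
The two terms are the complete $\pi$-part and non-$\pi$-part of the series of
Ref.~\cite{BD}, and the formula holds for every scattering orbit. For example,
their large-$j$ expansions are
\beq
\label{check}
\begin{gathered}
\frac\pi2+\frac{\pi}{j^2}\Big(\frac32+\frac{15p_\infty^2}{8}\Big)
+\frac{\pi}{j^4}\Big(\frac{105}8+\frac{315p_\infty^2}8
+\frac{3465p_\infty^4}{128}\Big)+\dots,\\
\frac1j\Big(\frac1{p_\infty}+2p_\infty\Big)
+\frac1{j^3}\Big(-\frac1{3p_\infty^3}+\frac4{p_\infty}+24p_\infty
+\frac{64p_\infty^3}3\Big)+\dots,
\end{gathered}
\eeq
in agreement with Ref.~\cite{BD}.

\section{Massive scalar waves and the exact $a$-cycle}
\label{sec:exact}

\subsection{The two reflection amplitudes}

For a mode with $E=\hbar\omega$ and $L=\hbar m$, the radial Klein-Gordon equation is
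\beq
\label{KG}
\hbar^2\Delta(\Delta R')'+PR=0 .
\eeq
Now $\lambda$ is the exact separation constant, equal to $\hbar^2\ell(\ell+1)$ when
$a=0$. We treat it as a free real parameter and evaluate all classical quantities
at this value. The monodromy along a loop enclosing both $r_\pm$ has eigenvalues
$e^{\pm2\pi i\nu}$. This defines $\nu+\frac12$ up to a sign and an integer, and we
call each choice a determination of $\nu$.

Let $\phi_\pm$ be the solution on $\R_\pm$ which equals
$|r-r_\pm|^{-i\alpha_\pm/\hbar}$ times a function analytic at $r_\pm$. Its current
is zero or directed towards the horizon, so that it contains an incoming wave at
infinity. We normalize it by
\beq
\phi_\pm\sim\frac{e^{-i\theta_\pm}+S_\pm e^{i\theta_\pm}}{|r|},\qquad
\theta_\pm=\frac{k|r|\pm\eta\ln|r|}{\hbar},\qquad r\to\pm\infty .
\eeq
If $K(r_+)>0$, then $S_+$ is the usual reflection amplitude and $1-|S_+|^2$ is the
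greybody factor. For superradiant modes the physical amplitude is $1/\bar S_+$.
In the Schwarzschild case $S_-$ is the $S$-matrix of the negative-mass solution,
with regularity imposed at $r=0$.

\subsection{The monodromy}

Let $f$ be the solution in the upper half-plane which decays as $r\to i\infty$.
By the theory of irregular singular points (Ref.~\cite{Olver}, Chapter 7),
\beq
\label{fasym}
f\sim r^{-1+i\eta/\hbar}e^{ikr/\hbar},\qquad 0\le\arg r\le\pi .
\eeq
The current $\hbar\Delta\im(\bar ff')$ takes constant values $N_+$, $N_0$, $N_-$ on
the three real intervals, and Eq.~\eqref{fasym} gives $N_+=k$ and
$N_-=ke^{-2\pi\eta/\hbar}$. The only assumption in this section is $N_0\ne0$, which
holds in the eikonal regime by Eq.~\eqref{tau} below. We put
\beq
\tau_\pm=-\frac{N_\pm}{N_0},\qquad
q_\pm=e^{2\pi\alpha_\pm/\hbar},\qquad
c_\pm=\cosh\frac{2\pi\alpha_\pm}{\hbar}.
\eeq

Equation \eqref{KG} is real. Each interval $\R_\sigma$, $\sigma\in\{+,0,-\}$,
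therefore defines an antilinear involution $C_\sigma$ on the solutions in the upper
half-plane: $C_\sigma R$ is the solution which equals $\bar R$ on $\R_\sigma$.
If we continue $R$ downwards through $\R_{\sigma'}$ and back through $\R_\sigma$,
we obtain $C_\sigma C_{\sigma'}R$. Since the exponents at $r_\pm$ are
$i\alpha_\pm/\hbar$ and $-i\alpha_\pm/\hbar$,
\beq
\label{traces}
\operatorname{tr}C_+C_-=2\cos2\pi\nu,\qquad \operatorname{tr}C_\pm C_0=2c_\pm .
\eeq

The Wronskian of $C_\sigma f$ and $f$ is $2iN_\sigma/(\hbar\Delta)$. Hence $f$ and
$g=C_0f$ form a basis, and for some constants $\beta_\pm$,
\beq
\label{Cf}
C_\pm f=\beta_\pm f-\tau_\pm g,\qquad
C_\pm g=\kappa_\pm f-\bar\beta_\pm g,\qquad
\kappa_\pm=\frac{|\beta_\pm|^2-1}{\tau_\pm}.
\eeq
The second relation follows from the first and $C_\pm^2=1$. In this basis
\beq
\operatorname{tr}C_\pm C_0=\kappa_\pm-\tau_\pm,\qquad
\operatorname{tr}C_+C_-=\beta_+\bar\beta_-+\bar\beta_+\beta_-
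-\tau_-\kappa_+-\tau_+\kappa_- .
\eeq
Comparison with Eq.~\eqref{traces} gives
\begin{align}
\beta_\pm\bar\beta_\pm&=1+2c_\pm\tau_\pm+\tau_\pm^2,\label{mod}\\
\cos2\pi\nu&=\tfrac12(\beta_+\bar\beta_-+\bar\beta_+\beta_-)
-c_-\tau_+-c_+\tau_--\tau_+\tau_- .\label{tr}
\end{align}

We now relate $\beta_\pm$ to $S_\pm$. Continuing $(r-r_+)^{\mp i\alpha_+/\hbar}$
over the horizon multiplies it by $q_+^{\pm1/2}$, as in Ref.~\cite{DR}. Thus
$\phi_+=C_+f+S_+f$ satisfies $C_0\phi_+=q_+C_+\phi_+$. By Eq.~\eqref{Cf} this reads
\beq
(\bar\beta_++\bar S_+)g-\tau_+f=q_+\big[(1+\bar S_+\beta_+)f-\tau_+\bar S_+g\big].
\eeq
On the other side, $C_-\phi_-$ is proportional to $C_-f+\bar S_-f$ and satisfies
$C_0R=q_-C_-R$. The same equation therefore holds with the index $-$ and with
$S_+$ replaced by $\bar S_-$. Equating coefficients,
\beq
\label{betaS}
\beta_+=-(1+q_+\tau_+)S_+,\quad
\bar\beta_-=-(1+q_-\tau_-)S_-,\quad
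(1+q_\pm\tau_\pm)|S_\pm|^2=1+\frac{\tau_\pm}{q_\pm}.
\eeq
Substitution in Eq.~\eqref{tr} gives the exact formula
\beq
\label{exact}
\boxed{\;\cos2\pi\nu=(1+q_+\tau_+)(1+q_-\tau_-)\re(S_+S_-)
-c_-\tau_+-c_+\tau_--\tau_+\tau_-\;}
\eeq
When $\alpha_+>0$, both $\tau_\pm$ are fixed by the absorption at the outer horizon:
\beq
\tau_+=\frac{1-|S_+|^2}{q_+|S_+|^2-q_+^{-1}},\qquad
\tau_-=e^{-2\pi\eta/\hbar}\tau_+ .
\eeq
In the term $c_-\tau_+$, a small absorption probability is multiplied by a large
factor which comes from the \emph{inner} horizon. This product need not be small.

\section{Eikonal limit of the exact $a$-cycle}

\subsection{Scalar fields}

We let $\hbar\to0$ while $(M,a,Q,\mu,e,E,L,\lambda)$ stays in a compact set of
admissible parameters. All estimates are uniform on this set, and $\epsilon$ denotes
a positive constant. In Appendix \ref{app} we prove that
\beq
\label{wkb}
f=\sqrt k\,P^{-1/4}e^{i(W-I_+)/\hbar}\,[1+O(\hbar)],\qquad
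\hbar\Delta\frac{f'}f=i\sqrt P+O(\hbar).
\eeq
These estimates hold on compact subsets of the union of the open upper half-plane,
the interval $\R_0$ and the two barriers.

On $\R_0$ we have $\sqrt P<0$, and hence $N_0=-ke^{-2\im W/\hbar}[1+O(\hbar)]$.
By Eq.~\eqref{ImW},
\beq
\label{tau}
\tau_+=e^{-2\pi(\A_D+\alpha_+)/\hbar}[1+O(\hbar)],\qquad
\tau_-=e^{-2\pi(\A_D'+\alpha_-)/\hbar}[1+O(\hbar)].
\eeq
In particular $\tau_\pm$ and $q_\pm\tau_\pm$ are positive and exponentially small.
Equation \eqref{mod} then gives $|\beta_\pm|^2=1+O(e^{-\epsilon/\hbar})$.

To find the phases, choose $x_0\in\R_0$, $x_+\in(r_3,r_4)$ and $x_-\in(r_1,r_2)$.
We evaluate the first relation of Eq.~\eqref{Cf} at $x_\pm$, and integrate
$(g/f)'=-2iN_0/(\hbar\Delta f^2)$ from $x_0$. This gives the identity
\beq
\label{betaint}
\beta_\pm=\frac{\bar f}{f}(x_\pm)+\tau_\pm\frac{\bar f}f(x_0)
+\frac{2iN_\pm}{\hbar}\int_{x_0}^{x_\pm}\frac{dr}{\Delta f^2}.
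\eeq
Appendix \ref{app} shows that the path can be taken in the upper half-plane, with
$\im W<0$ for the upper sign and $\im W<\pi\eta$ for the lower sign. By
Eq.~\eqref{wkb}, $f$ has no zeros on this path and $N_\pm/f^2$ is exponentially
small. Only the first term of Eq.~\eqref{betaint} survives. The phase of $P^{-1/4}$
is $-\pi/4$ at $x_+$ and $-3\pi/4$ at $x_-$, so that Eq.~\eqref{ReW} yields
\beq
\label{phases}
\beta_+=ie^{2iI_+/\hbar}[1+O(\hbar)],\qquad
\bar\beta_-=ie^{2iI_-/\hbar}[1+O(\hbar)].
\eeq

The product $\beta_+\bar\beta_-$ is thus $-e^{-2\pi i\A/\hbar}[1+O(\hbar)]$, and
$\bar\beta_+\beta_-$ is its inverse up to an exponentially small error. Inserting
this and Eq.~\eqref{tau} in Eq.~\eqref{tr}, we obtain our main result:
\beq
\label{main}
\boxed{\;\cos2\pi\big(\nu+\tfrac12\big)
=\cos\Big(\frac{2\pi\A}{\hbar}+O(\hbar)\Big)+T\,[1+O(\hbar)]
+O(e^{-\epsilon/\hbar})\;}
\eeq
where
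\beq
T=e^{-2\pi(\A_D+\alpha_+)/\hbar}\big(c_-+e^{-2\pi\eta/\hbar}c_+\big).
\eeq
This quantity satisfies
$\frac12e^{2\pi\Sigma/\hbar}\le T\le2e^{2\pi\Sigma/\hbar}$, with
\beq
\label{Sigma}
\Sigma=\max(\alpha_--\alpha_+,\,-\eta)-\A_D .
\eeq

If $\Sigma<0$, the two cosines in Eq.~\eqref{main} differ by an exponentially small
amount. Writing their difference as a product of two sines, we see that their
arguments agree with exponential accuracy, up to a sign and a multiple of $2\pi$.
If $\Sigma>0$, then $T$ dominates and
$\nu+\frac12=\frac{i}{2\pi}\ln 2T+O(\hbar)$. For a suitable determination of $\nu$,
and uniformly on compact subsets of each region, we conclude that
\beq
\label{cases}
\hbar\big(\nu+\tfrac12\big)=
\begin{cases}
\A+O(\hbar^2), & \Sigma<0,\\[2pt]
i\Sigma+O(\hbar), & \Sigma>0 .
\end{cases}
\eeq
In the first case the error is much smaller than the shift $\hbar$ produced by
$\nu\to\nu+1$. In the second case $|\im\nu|$ is the same for all determinations,
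so that none of them tends to the radial action.

\subsection{Electromagnetic and gravitational waves}
\label{sec:spin}

Equations \eqref{main}--\eqref{cases} also hold for the Teukolsky equation with any
fixed integer spin weight $s$. Here $\mu=Q=0$, and hence $\lambda>0$. Multiplying
Teukolsky's radial function by $\Delta^{s/2}$ does not change $\nu$, and gives
\beq
\hbar^2\Delta(\Delta R')'
+\big[P+i\hbar s(2\Delta K'-K\Delta')-\hbar^2s^2(r-M)^2\big]R=0,
\eeq
where $\lambda/\hbar^2-s$ is Teukolsky's separation constant. Let
\beq
e^V=\frac{K+\sqrt P}{\sqrt{\lambda\Delta}},\qquad
V'=\frac{2\Delta K'-K\Delta'}{2\Delta\sqrt P}.
\eeq
The decaying solution $f_s$ obeys Eqs.~\eqref{fasym} and \eqref{wkb} with an extra
factor $e^{-sV}$ in the expressions for $f$ (Appendix \ref{app}).

Complex conjugation now reverses $s$. We therefore take $f=f_s$ and $g=C_0f_{-s}$,
and define $N_\sigma$ through the Wronskian of $C_\sigma f_{-s}$ and $f$. The
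constants $\beta_\pm$ are defined by $C_\pm f_{-s}=\beta_\pm f-\tau_\pm g$.
Reversing $s$ conjugates $N_\sigma$ and $\tau_\pm$. The derivation of
Eqs.~\eqref{mod}, \eqref{tr} and \eqref{betaint} is then unchanged, provided that a
bar means complex conjugation combined with $s\to-s$. The horizon exponents are
shifted by $\pm s/2$, which replaces $c_\pm$ by $(-1)^sc_\pm$.

The factor $e^{-sV}$ enters in three places.
\begin{enumerate}
\item For large real $|r|$, $e^V$ is real, and so $N_\pm$ keep their values.
\item On $\R_0$, $e^V$ is imaginary, and so $N_0$ and $\tau_\pm$ acquire a factor $(-1)^s$.
\item On the barriers $|e^V|=1$, and so Eq.~\eqref{phases} is unchanged.
\end{enumerate}
The signs $(-1)^s$ cancel in Eqs.~\eqref{mod} and \eqref{tr}. Equation \eqref{main}
follows, with error terms which may now be complex, and so does Eq.~\eqref{cases}.

\section{The Schwarzschild and Kerr spacetimes}

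\subsection{Schwarzschild: the relation holds for every scattering orbit}

For $a=Q=0$ we have $\alpha_-=0$ and $\alpha_+=2ME$. By Eq.~\eqref{neutral},
$\Sigma=-2ME-\A_D<0$. Let us put $\hbar(\ell+\frac12)=\mu Mj$, which changes
$\lambda$ only by $\hbar^2/4$. Equations \eqref{cycles} and \eqref{cases} give
\beq
\frac{\hbar(\nu+\frac12)}{\mu M}
=j-\int_j^\infty\Big[\frac{\F(X)}{(1-12/j'^2)^{1/4}}-1\Big]dj'+O(\ell^{-2})
\eeq
for every $p_\infty>0$ and every $j$ above the capture threshold. The first three
corrections in $1/j$ are those compared in Ref.~\cite{BD}.

One can also keep all orders in $1/\ell$. Write
$S_\pm=(-1)^{\ell+1}|S_\pm|e^{2i\delta_\pm}$. By Eq.~\eqref{betaS}, the phase of
$\beta_+\bar\beta_-$ is exactly $\Theta=2(\delta_++\delta_-)$. The argument leading
to Eq.~\eqref{cases} then gives
\beq
\nu=\ell-\frac{\delta_++\delta_-}{\pi}+O(e^{-\epsilon\ell}).
\eeq
This is the counterpart, for massive fields and for the exact $\nu$, of the
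phase-shift formula of Ref.~\cite{Ivanov}.

These results cannot be obtained by summing the PM series of $\nu$. To see this, fix
$p_\infty$ and any interval of scattering values of $j$. By Eq.~\eqref{phases},
$\Theta=\pi-2\pi(\ell+\frac12)\A/J+O(1/\ell)$, and $\A/J$ is a nonconstant analytic
function of $j$. For large $\ell$, the continuous function $\Theta$ therefore varies
by more than $2\pi$ on the interval. Near the points where $\cos\Theta=0$,
Eq.~\eqref{tr} shows that $\nu$ is real. Where $\cos\Theta=-1$ it gives
$\cos2\pi\nu<-1$, because $\tau_\pm>0$ and $|\beta_\pm|>1$, and so $\nu$ is not real.

An analytic function which is real on a subinterval is real on the whole interval.
Hence no determination of $\nu$ is analytic there. The radius of convergence of the
PM series of $\nu$, in the variable $1/j$, thus tends to zero as $\ell\to\infty$.

\subsection{Kerr: the relation fails for a family of prograde orbits}

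For $Q=0$ we have $\alpha_\pm=|ME\mp\xi/2|$, where
$\xi=(aL-2M^2E)/\sqrt{M^2-a^2}$. By Eq.~\eqref{neutral},
$\Sigma=\alpha_--\alpha_+-\A_D$. Consequently, $\Sigma>0$ if and only if
\beq
\label{fail}
\A_D<\min\Big(2ME,\ \frac{aL-2M^2E}{\sqrt{M^2-a^2}}\Big),
\eeq
and $\Sigma$ is then the difference of the two sides. The relation between $\nu$ and
the radial action holds for all scattering orbits with $aL\le2M^2E$, including the
retrograde and polar ones. It also holds whenever $\A_D>2ME$.

Let us show that Eq.~\eqref{fail} can be satisfied. We consider equatorial orbits
with $a>0$ and $b=L/E\ge b_0\equiv2M^2/a$. They are the eikonal limit of the
$\ell=m$ modes, whose separation constant tends to the minimum of the polar
potential. For $L>ak$ this minimum lies on the equator. Since $\mu<E$, outside the
horizon
\beq
P/E^2>r\,\big[2Mr^2-b^2r+2M(b-a)^2\big].
\eeq
The bracket has no real root if $b^2<4M(b-a)$. At $b=b_0$, with $\hat a=a/M$, this
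condition reads $(1-\hat a)(\hat a^2+\hat a-1)>0$, that is,
\beq
\label{golden}
\frac aM>\frac{\sqrt5-1}{2}.
\eeq
For such spins there is no barrier when $b$ is close to $b_0$, whereas there is one
at large $b$. The largest value $b_c$ without a barrier therefore exceeds $b_0$.

As $b\downarrow b_c$, Eq.~\eqref{barrier} gives $\A_D\to0$, while the right-hand side
of Eq.~\eqref{fail} has a positive limit. Under condition \eqref{golden}, the relation
thus fails on an interval of impact parameters at \emph{every} energy $E>\mu$. By
continuity it also fails for the nearby inclined orbits.

The failure is not confined to nearly critical orbits. Consider null geodesics with
$M=E=1$ and $b>2$, and let $a\to1$, so that $b_c\to2$. The right-hand side of
Eq.~\eqref{fail} becomes $2$, and
\beq
P\to r(r-b+1)\big[r^2+(b-1)(r-2)\big],\qquad
\A_D\to\int_{r_3}^{r_4}\sqrt{r(r-r_1)}\;
\frac{\sqrt{(r-r_3)(r_4-r)}}{\pi(r-1)^2}\,dr .
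\eeq
Let $m_A$ and $m_G$ be the arithmetic and geometric means of $r_3-1$ and $r_4-1$. The
last fraction is a weight with total mass $m_A/m_G-1$ and mean $r=1+m_G$. Since
$\sqrt{r(r-r_1)}$ is concave, Jensen's inequality gives
\beq
\label{jensen}
\lim_{a\to1}\A_D\le\Big(\frac{m_A}{m_G}-1\Big)\sqrt{(1+m_G)(1+m_G-r_1)} .
\eeq
For example, $b=5$ gives $r_4=4$, $r_{3,1}=-2\pm2\sqrt3$, $m_A=\sqrt3$ and
$m_G^2=6\sqrt3-9$. The bound is then smaller than $1.92$. For spins close enough to
extremality, the relation therefore fails even for a ray with impact parameter $5M$
and periastron near $4M$.

This family also provides an independent check of Eq.~\eqref{cases}. As $b\downarrow2$
the barrier shrinks to a point and Eq.~\eqref{jensen} becomes an equality. In this
limit $(r_4-1)/(r_3-1)\to3$ and $r_1\to-2$, so that $\A_D\to2-\sqrt3$ and
$\Sigma\to\sqrt3$. At the endpoint $a=1$, $b=2$, Eq.~\eqref{KG} becomes
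\beq
\hbar^2\big[(r-1)^2R'\big]'+\big[(r+1)^2-1\big]R=0 .
\eeq
Its only finite singular point is regular, and the indicial equation gives
$\hbar(\nu+\frac12)=i\sqrt{3-\hbar^2/4}$, in agreement with $i\Sigma$. This is the
complex near-horizon exponent of Teukolsky and Press \cite{TP}, which appears here as
a boundary value of the region \eqref{fail}.

\section{Concluding remarks}

We have completed the resummation of Ref.~\cite{BD} in the Schwarzschild spacetime and
resummed both SW cycles in the Kerr-Newman spacetime. We have then determined the
eikonal limit of the exact renormalized angular momentum throughout the admissible
region, which contains all scattering geodesics. The limit is the $\pi$-part of the
radial action where $\Sigma<0$. Where $\Sigma>0$ it is imaginary and is given by the
dual cycle.

The transition at $\Sigma=0$ concerns $\nu$, and not the scattering itself. By
Eqs.~\eqref{betaS} and \eqref{phases}, the scalar reflection amplitude is
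$S_+\simeq-ie^{2iI_+/\hbar}$ on both sides. The transition does matter when the radial
action is used as an approximation to $\nu$ for large-$\ell$ modes which corotate with
a rapidly spinning black hole.

We have not treated plunging orbits, a shrinking neighborhood of the capture threshold,
half-integer spins or higher dimensions. Equation \eqref{exact} does not use condition
\eqref{adm}, so that for scalar fields the first two problems reduce to estimating the
two reflection amplitudes.

\appendix

\section{The WKB estimate in the upper half-plane}
\label{app}

We first determine the image of the upper half-plane under $W$. Let
\beq
\begin{split}
H&=\{\im w>-\pi(\A_D+\alpha_+)\},\\
B_+&=\{\re w\ge0,\ -\pi\A_D\le\im w\le0\},\\
B_-&=\{\re w\le-\pi\A,\ \pi(\eta-\A_D')\le\im w\le\pi\eta\}.
\end{split}
\eeq
The boundary values follow from the phase of $\sqrt P$ and from Eqs.~\eqref{ReW} and
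\eqref{ImW}. As $r$ increases along $\R_\pm$, $W$ runs clockwise around the half-strip
$B_\pm$, and the barrier is mapped to its vertical side. Along $\R_0$ it runs rightwards
on the edge of $H$. If $\alpha_\pm=0$, the lower side of $B_\pm$ lies on that edge, and
the two overlapping half-lines cancel.

We close the contour with small semicircles at $r_\pm$ and a large one on which
$W\sim kr$. By the argument principle, a point $w$ which is not on these boundary lines
has
\beq
1_H(w)-1_{B_+}(w)-1_{B_-}(w)
\eeq
preimages. Since $W$ is an open map, it maps the upper half-plane conformally onto
$\Omega=H\setminus(B_+\cup B_-)$.

Every horizontal line in $H$ meets $\Omega$, because $\Omega$ is connected and extends
from the edge of $H$ to $i\infty$. The intersection is an open interval, since at most
one half-line is removed on each side. This has two consequences.
\begin{enumerate}
\item The part of $\Omega$ below any given height is connected. This provides the paths
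used in Eq.~\eqref{betaint}.
\item Every point of $\Omega$ can be reached from $i\infty$ by a descending staircase of
finitely many vertical and horizontal segments. Since $\Omega$ is open, the horizontal
segments can be tilted, so that $\im W$ decreases at a strictly positive rate. The same
is true for the points of $\R_0$ and of the barriers, each of which can be approached
from a higher point of $\Omega$.
\end{enumerate}
In the $r$-plane we may start each descending path on a fixed vertical ray far from the
origin. A strictly descending path remains so under small changes of its endpoint and of
the parameters. By compactness, the bounds below are uniform.

We treat all spins together, omitting the terms with $s$ for scalar fields. Let
$\Pi=\sqrt P+i\hbar s\Delta V'$ and $Z=W+i\hbar sV$, so that $dZ=\Pi\,dr/\Delta$. On our
paths $dZ/dW=1+O(\hbar)$, and hence $\im Z$ also decreases when $\hbar$ is small. The
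substitution $R=\sqrt k\,\Pi^{-1/2}e^{i(Z-I_+)/\hbar}h$ turns the radial equation into
\beq
h_{ZZ}+\frac{2i}{\hbar}h_Z=\psi h,\qquad
\psi=\Pi^{-1/2}\partial_Z^2\Pi^{1/2}+s^2\,\frac{(r-M)^2-(\Delta V')^2}{\Pi^2}.
\eeq
The paths avoid the roots of $P$ and the horizons, and $\psi=O(r^{-2})$ at infinity.
Therefore $\int|\psi\,dZ|\le C$, with $C$ independent of $\hbar$.

Following the standard Liouville-Green method (Ref.~\cite{Olver}, Chapter 6), we solve
\beq
h(Z)=1+\frac{\hbar}{2i}\int_{i\infty}^Z
\Big(1-e^{2i(Z'-Z)/\hbar}\Big)\psi(Z')\,h(Z')\,dZ' .
\eeq
The exponential has modulus at most one, because $\im Z'\ge\im Z$. Iteration gives
\beq
|h-1|\le e^{\hbar C}-1,\qquad |h_Z|\le Ce^{\hbar C}.
\eeq
The resulting solution decays at $i\infty$ and has the normalization of $f$, or of $f_s$,
and so coincides with it. This proves Eq.~\eqref{wkb} and the version used in
Section \ref{sec:spin}.

\begin{thebibliography}{99}

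\bibitem{Hagihara} Y.~Hagihara, Jpn. J. Astron. Geophys. \textbf{8}, 67 (1931).

\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. \textbf{185}, 635 (1973).

\bibitem{MST} S.~Mano, H.~Suzuki and E.~Takasugi,
Prog. Theor. Phys. \textbf{95}, 1079 (1996).

\bibitem{Castro} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez,
``Black hole scattering from monodromy,'' arXiv:1304.3781.

\bibitem{Nasipak} Z.~Nasipak, Class. Quant. Grav. \textbf{42}, 165001 (2025),
arXiv:2412.06503.

\bibitem{Bautista} Y.~F.~Bautista, G.~Bonelli, C.~Iossa, A.~Tanzini and Z.~Zhou,
Phys. Rev. D \textbf{109}, 084071 (2024), arXiv:2312.05965.

\bibitem{Parnachev} A.~Parnachev and K.~Sen,
``Notes on AdS-Schwarzschild eikonal phase,'' arXiv:2011.06920.

\bibitem{Ivanov} M.~M.~Ivanov, Y.-Z.~Li, J.~Parra-Martinez and Z.~Zhou,
Phys. Rev. Lett. \textbf{135}, 141401 (2025), arXiv:2504.07862.

\bibitem{BDG} D.~Bini, G.~Di Russo and A.~Geralico,
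``Kerr spacetime and scalar wave equation: Exact resummation of the renormalized
angular momentum in the eikonal limit,'' arXiv:2508.12046.

\bibitem{BD} D.~Bini and G.~Di Russo,
``The radial action for massive particles in spherically symmetric geometries:
Exact resummation at any PM order,'' arXiv:2607.14802.

\bibitem{BDF} D.~Bini, G.~Di Russo and V.~Fantini,
``5d Schwarzschild-Tangherlini spacetime: MST-like formalism for a Reduced Confluent
Heun Equation,'' arXiv:2607.08280.

\bibitem{PMZ} J.~Parra-Martinez and Z.~Zhou,
``Priming black-hole perturbations for the strong field,'' arXiv:2612.17318.

\bibitem{BJM} G.~Brunello, L.~Juliano and M.~Meo,
``Resummed gravitational Compton scattering off Schwarzschild black holes,''
arXiv:2612.17204.

\bibitem{Gonzo} R.~Gonzo and C.~Shi,
``Boundary to bound dictionary for generic Kerr orbits,'' arXiv:2304.06066.

\bibitem{Bilal} A.~Bilal and F.~Ferrari, Nucl. Phys. B \textbf{516}, 175 (1998).

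\bibitem{Kalin} G.~K\"alin and R.~A.~Porto, JHEP \textbf{02}, 120 (2020),
arXiv:1911.09130.

\bibitem{LNR} O.~Lisovyy, H.~Nagoya and J.~Roussillon,
J. Math. Phys. \textbf{59}, 091409 (2018), arXiv:1806.08344.

\bibitem{KPT} A.-K.~Kashani-Poor and J.~Troost,
``Pure $N=2$ super Yang-Mills and exact WKB,'' arXiv:1504.08324.

\bibitem{Meynig} M.~Meynig,
``Non-perturbative asymptotics of the eigenvalues of the spheroidal equation,''
arXiv:2503.06780.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}
(Academic Press, New York, 1974).

\bibitem{DR} T.~Damour and R.~Ruffini, Phys. Rev. D \textbf{14}, 332 (1976).

\bibitem{TP} S.~A.~Teukolsky and W.~H.~Press, Astrophys. J. \textbf{193}, 443 (1974).

\end{thebibliography}

\end{document}
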